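\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\str}{\mathfrak{str}}
\newcommand{\cO}{\mathcal{O}}
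\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Wb}{\overline{\mathscr{W}}}
\newcommand{\bl}{\bullet}
\newcommand{\df}[1]{\textbf{#1}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\ev}{ev}

\title{The theorems of Levi and Ado for Lie $\infty$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a structure theorem for finite-type Lie $\infty$-algebras, the infinitesimal counterparts of finite-dimensional Lie $\infty$-groups. Each of them is equivalent to a degree-wise finite-dimensional dg Lie algebra to which finitely many higher brackets have been added. These brackets take central values, and they are the primitive cocycles of the semisimple quotient of $H_0$. Thus the construction of the string Lie 2-algebra accounts for every failure of strictness in finite dimensions. Two classical theorems then find their higher form. A Lie $\infty$-algebra has a finite-type strict model, or equivalently is the differentiation of a simplicial Lie group, exactly when it has a Levi decomposition. A real Lie $n$-algebra has a faithful finite-dimensional representation up to homotopy exactly when the periods of its complexification vanish.
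\end{abstract}

\tableofcontents

\section{Introduction}

Differentiation assigns to a finite-dimensional Lie $\infty$-group $\mathcal{G}_\bl$ a Lie $\infty$-algebra $\Diff(\mathcal{G}_\bl)$ of finite type \cite{Rog} (see also \cite{CdH}), and every such algebra can be integrated \cite{Hen,RW}. Two families of examples are well understood. The first consists of the strict ones. If $G_\bl$ is a simplicial Lie group with Lie algebra $\g_\bl$, then C.\ Rogers \cite[Thm.\ 1]{Rog} identifies $\Diff(\Wb_\bl G)$ with the dg Lie algebra $N_\ast\g_\bl$. The second consists of the string Lie 2-algebra \cite{BC} and its higher analogues, in which a cocycle of a semisimple Lie algebra serves as a higher bracket.

The cobar construction makes any Lie $\infty$-algebra strict. As observed in \cite[\S1.2]{Rog}, however, the result is in general infinite-dimensional in each degree, and so lies outside finite-dimensional Lie theory. For the string Lie 2-algebra this cannot be avoided, and the theorems of Levi and Ado fail for it as well. This leaves three basic problems:
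\begin{itemize}
\item \df{structure}: describe an arbitrary finite-type Lie $\infty$-algebra in terms of finite-dimensional strict data;
\item \df{rectification}: decide which Lie $\infty$-algebras have a strict model of finite type, and which come from simplicial Lie groups;
\item \df{linearity}: decide which Lie $n$-algebras have a faithful finite-dimensional representation up to homotopy.
\end{itemize}
We solve all three. The answer to the first is that the two families above generate everything.

Let $\kk$ be a field of characteristic zero and $\s$ a semisimple Lie algebra of rank $\rho$. Then
\[
H^\ast(\s)\cong(\Lambda\s^\vee)^\s=\Lambda(x_1,\ldots,x_\rho),
\]
where the \df{primitive cocycles} $x_i$ have odd degrees $k_i\geq 3$ \cite{K1}. Let $M$ be a dg Lie algebra with a morphism $M\to\s$, $y\mapsto\bar y$, and let $z_i\in M_{k_i-2}$ be central cycles. The \df{string twist} $M^z$ is the Lie $\infty$-algebra with the differential and binary bracket of $M$, and with higher brackets
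\begin{equation}\label{eq:twist}
\ell_k(y_1,\ldots,y_k)=\sum_{i\,:\,k_i=k}x_i(\bar y_1,\ldots,\bar y_k)\,z_i,\qquad k\geq 3 .
\end{equation}
The \df{semisimple quotient} of a Lie $\infty$-algebra $L$ is the quotient of $H_0(L)$ by its radical.

\begin{mainthm}\label{thm:1}
Let $L$ be a finite-type Lie $\infty$-algebra with semisimple quotient $\s$. Then $L$ is equivalent to a string twist $M^z$, where $M=\s\ltimes R$ is a finite-type dg Lie algebra and $R_0$ is solvable. If $L$ is a Lie $n$-algebra, then $M$ can be taken finite-dimensional and concentrated in degrees $0,\ldots,n-1$.
\end{mainthm}

A \df{Levi decomposition} of $L$ is an equivalence $L\simeq\s\ltimes R$, where $R$ is a finite-type Lie $\infty$-algebra with $H_0(R)$ solvable, and $\s$ is semisimple and acts linearly on $R$ by derivations of all its brackets. No condition is placed on the higher brackets of $R$.

\begin{mainthm}\label{thm:2}
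For a finite-type Lie $\infty$-algebra $L$, the following are equivalent.
\begin{enumerate}
\item $L$ has a Levi decomposition.
\item $L$ is equivalent to a finite-type dg Lie algebra.
\item $L$ is equivalent to $N_\ast\g_\bl$ for a level-wise finite-dimensional simplicial Lie algebra $\g_\bl$.
\end{enumerate}
For $\kk=\R$ they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{3}
\item $L\simeq\Diff(\Wb_\bl G)$ for a level-wise finite-dimensional simplicial Lie group $G_\bl$.
\end{enumerate}
In particular, all of these hold whenever $H_0(L)$ is solvable.
\end{mainthm}

A \df{representation} of $L$ is a complex $E$ of finite total dimension with an $L_\infty$-morphism $L\to\gl(E)$. Its \df{kernel} is the kernel of $H_\ast(L)\to\End(H_\ast E)$, and it is \df{faithful} if the kernel is zero. Given $L\simeq M^z$ as in Theorem \ref{thm:1}, let $\Per(L)\subseteq H_\ast(L)$ be the span of the classes $[z_i]$.

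\begin{mainthm}\label{thm:3}
Let $L$ be a finite-type Lie $\infty$-algebra.
\begin{enumerate}
\item The kernel of every representation of $L$ contains $\Per(L)$.
\item For every $n$ there is a representation whose kernel equals $\Per(L)$ in degrees $<n$.
\item If $\kk=\R$, then $\Per(L)\otimes\C$ is the complex span of the images of Henriques' period homomorphisms $\partial\colon\pi_{j+2}(G)\to H_j(L)\otimes\C$, $j\geq1$. Here $G$ is the simply connected Lie group of $H_0(L)\otimes\C$.
\end{enumerate}
In particular, $\Per(L)$ does not depend on any choices, and a Lie $n$-algebra $L$ has a faithful representation if and only if $\Per(L)=0$.
\end{mainthm}

So the obstruction to Ado's theorem has dimension at most the rank of $\s$, however large $L$ may be. It comes from the same homomorphisms that govern the integration of Lie $n$-algebras to Lie $n$-groups \cite[Thm.\ 7.5]{Hen}. Unlike in the case $n=2$, linearity is in general strictly weaker than rectifiability (Example \ref{ex:sl3}).

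\subsection{Earlier work}
The closest precedent is due to G.\ Hochschild \cite{Ho}, with the solvable case due to J.-L.\ Koszul \cite{K2}. A positive-degree cohomology class of a finite-dimensional Lie algebra dies in some larger finite-dimensional module exactly when it vanishes on a Levi factor. In degree three, read in terms of crossed modules, this gives the equivalence of (1) and (2) in Theorem \ref{thm:2} for Lie 2-algebras. Proposition \ref{prop:poincare} below is a form of their result, which we derive from an Artin--Rees property going back to J.\ McConnell \cite{McC}. Infinite-dimensional strict models of the string Lie 2-algebra are given in \cite{BCSS,Wag}.

Strict models which are \emph{pro}-finite-dimensional occur in the theory of schematic and pro-algebraic homotopy types \cite{KPT,Pri}, and the algebra $K$ in Sec.\ \ref{sec:levi} is modeled on the relative Malcev completion used there. For associative algebras, T.\ Raedschelders and G.\ Stevenson \cite{RS} proved that a connective dg algebra with finite-dimensional total homology has a finite-dimensional model.

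To our knowledge, Theorems \ref{thm:1}--\ref{thm:3} are new beyond the case of Lie 2-algebras and the simply connected case $H_0(L)=0$, where Quillen's models \cite{Q} already have finite type.

\subsection{Summary of the paper}

\paragraph{Removing the semisimple part.}
In Sec.\ \ref{sec:levi} we adjoin a new variable $p_i$ for each primitive cocycle $x_i$. Substituting $p_i$ for $x_i$ in the $k$-invariants of $L$ gives an algebra with a Levi decomposition, from which $L$ is recovered as a central extension. This reduces Theorem \ref{thm:1} to an $\s$-equivariant rectification problem with solvable $H_0$.

\paragraph{Representative forms.}
Sec.\ \ref{sec:forms} proves a Poincar\'e lemma for differential forms with representative coefficients on a solvable formal group. It lets us kill cohomology classes by passing to finite-dimensional extensions.

\paragraph{Rectification.}
Sec.\ \ref{sec:rect} is the core of the paper. We first show that $H_0$ is covered by a \emph{finite-dimensional} Lie algebra $\h$ mapping to the whole Lie $\infty$-algebra. There are infinitely many obstructions to this, and killing one of them enlarges $\h$ and can create others. We make the process terminate by solving the Maurer--Cartan equation inside an ideal whose order of nilpotency does not depend on $\h$. Next, the Cartan calculus produces a strict model on which $\h$ acts locally finitely. A finite-type model is then obtained by attaching finite-dimensional $\h$-modules as cells.

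\paragraph{Applications.}
Theorem \ref{thm:2} is proved in Sec.\ \ref{sec:simp}, and Theorem \ref{thm:3} in Sec.\ \ref{sec:ado}.

\subsection{Notation and conventions}\label{sec:conv}

\paragraph{Lie $\infty$-algebras.}
A Lie $\infty$-algebra is a homologically and non-negatively graded $L_\infty$-algebra over $\kk$. It has \df{finite type} if it is finite-dimensional in each degree. A \df{Lie $n$-algebra} is one of finite type concentrated in degrees $<n$. Our dg Lie algebras are also non-negatively graded unless we say otherwise. An \df{equivalence} is a zig-zag of $L_\infty$-quasi-isomorphisms; it can always be replaced by a single one, in either direction. We write $V[n]$ for a vector space $V$ placed in degree $n$, and $C^\ast(L;V)$ for the Chevalley--Eilenberg cochains with values in an $H_0(L)$-module $V$. For a $\mathbb{Z}$-graded dg Lie algebra, $\tau_{\geq0}$ denotes the subalgebra of elements of positive degree and cycles of degree zero.

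\paragraph{Equivariant objects.}
All actions of a semisimple Lie algebra $\s$ are locally finite, hence completely reducible. An \df{$\s$-algebra} is a Lie $\infty$-algebra $R$ with a linear action of $\s$ by derivations of all brackets. In $\s\ltimes R$, every bracket $\ell_k$ with $k\geq3$ vanishes as soon as one argument lies in $\s$. An equivariant $L_\infty$-morphism $R\to R'$ extends by the identity to $\s\ltimes R\to\s\ltimes R'$.

\paragraph{Minimal and strict models.}
We use two standard facts \cite[\S\S10.3, 10.4, 11.4]{LV}. Every $R$ receives a quasi-isomorphism from a \df{minimal} algebra, that is, one with $\ell_1=0$. Every $R$ has a natural quasi-isomorphism $u\colon R\to\Omega R$ to a dg Lie algebra, its bar--cobar construction, and every $L_\infty$-morphism from $R$ to a dg Lie algebra is uniquely the composite of $u$ with a strict morphism. Both facts hold equivariantly: the first because equivariant contractions exist, the second by naturality.

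\section{Reduction to the solvable case}\label{sec:levi}

\subsection{Extensions}
Let $K$ be a Lie $\infty$-algebra, $V$ a finite-dimensional $H_0(K)$-module, $n\geq1$, and $\kappa\in C^{n+2}(K;V)$ a cocycle. The extension $K\ltimes_\kappa V[n]$ is obtained from the semidirect product by adding the components of $\kappa$ to the brackets. If $K$ has finite type, its cochain algebra is obtained from $C^\ast(K)$ by freely adjoining a copy of $V^\vee$ in degree $n+1$. The differential of a new generator $w$ is the sum of the term given by the action and of $\langle w,\kappa\rangle$.

Cohomologous cocycles give isomorphic extensions, through a substitution $w\mapsto w\pm\langle w,\eta\rangle$. A quasi-isomorphism $f\colon K'\to K$ induces a quasi-isomorphism $K'\ltimes_{f^\ast\kappa}V[n]\to K\ltimes_\kappa V[n]$. If $L$ is minimal and $L^{(n)}:=L/L_{>n}$, then for degree reasons
\begin{equation}\label{eq:post}
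L^{(n)}=L^{(n-1)}\ltimes_{\kappa_n}L_n[n]\qquad(n\geq1)
\end{equation}
for some cocycle $\kappa_n$.

For an $\s$-algebra $R$, we regard $C^\ast(R;V)^\s$ as the subcomplex of $C^\ast(\s\ltimes R;V)$ of invariant cochains which vanish when an argument lies in $\s$. For a cocycle $\kappa$ in this subcomplex,
\[
(\s\ltimes R)\ltimes_\kappa V[n]=\s\ltimes(R\ltimes_\kappa V[n]).
\]
We also write $x_i$ for the pullback of $x_i$ along any morphism to $\s$. Let $\g=\s\ltimes\rr$ be a Levi decomposition of a finite-dimensional Lie algebra, and $V$ a finite-dimensional $\g$-module. The factorization theorem of Hochschild and Serre \cite[Thm.\ 13]{HS} says that multiplication
\begin{equation}\label{eq:HS}
\Lambda(x_1,\ldots,x_\rho)\otimes C^\ast(\rr;V)^\s\longrightarrow C^\ast(\g;V)
\end{equation}
is a quasi-isomorphism.

\subsection{A substitute for the Levi decomposition}
Let $Z$ be the graded vector space with a basis $z_1,\ldots,z_\rho$, where $z_i$ has degree $k_i-2$. Cocycles $c_i\in C^{k_i}(K)$ define a central extension $K\ltimes_cZ$.

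\begin{proposition}\label{prop:levi}
Let $L$ be a finite-type Lie $\infty$-algebra with semisimple quotient $\s$. There are a finite-type $\s$-algebra $R$ with $H_0(R)$ solvable, and cocycles $p_i\in C^{k_i}(R)^\s$, such that
\[
L\simeq(\s\ltimes R)\ltimes_{x-p}Z .
\]
\end{proposition}

\begin{proof}
Take $L$ minimal and write $\g=L_0=\s\ltimes\rr$. Let $P$ be the abelian algebra, with trivial $\s$-action, whose cochain algebra is $\Lambda(p_1,\ldots,p_\rho)$ with $p_i$ of degree $k_i$. Put $R^{(0)}:=\rr\oplus P$. We construct successive extensions $R^{(n)}$ of $R^{(0)}$ and, with $K^{(n)}:=\s\ltimes R^{(n)}$, compatible isomorphisms
\[
\phi_n\colon C^\ast(K^{(n)})/(p_i-x_i)\xrightarrow{\ \cong\ }C^\ast(L^{(n)})
\]
which are the identity on $C^\ast(\g)$ and have the following property.
\begin{itemize}
\item[$(\ast_n)$] For every finite-dimensional $\g$-module $U$, the induced map $C^\ast(R^{(n)};U)^\s\to C^\ast(L^{(n)};U)$ is a quasi-isomorphism.
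\end{itemize}
For $n=0$ the isomorphism sends $p_i$ to $x_i$, and $(\ast_0)$ is \eqref{eq:HS}.

Let $n\geq1$ and $V=L_n$. By $(\ast_{n-1})$ there is a cocycle $\kappa\in C^{n+2}(R^{(n-1)};V)^\s$ whose image is cohomologous to the cocycle $\kappa_n$ of \eqref{eq:post}. Set $R^{(n)}:=R^{(n-1)}\ltimes_\kappa V[n]$. A substitution $w\mapsto w\pm\langle w,\eta\rangle$ extends $\phi_{n-1}$ to an isomorphism $\phi_n$.

Filter both complexes in $(\ast_n)$ by polynomial degree in the new generators. These filtrations are finite in each degree. The map on the $j$th graded pieces is a shift of the map in $(\ast_{n-1})$ for the module $U\otimes\Sym^jV^\vee$ if $n$ is odd, and for $U\otimes\Lambda^jV^\vee$ if $n$ is even. Hence $(\ast_n)$ holds.

Let $R:=\varprojlim R^{(n)}$ and $K:=\s\ltimes R$. Then $R$ has finite type, $H_0(R)=\rr$, and $C^\ast(K)/(p_i-x_i)\cong C^\ast(L)$. The cochain algebra of $K\ltimes_{x-p}Z$ is obtained from $C^\ast(K)$ by adjoining generators $\zeta_i$ with $d\zeta_i=x_i-p_i$. It maps onto $C^\ast(L)$ by $\zeta_i\mapsto0$. The $x_i$ are decomposable, so on indecomposables this map is the quotient by the acyclic complex spanned by the $\zeta_i$ and $p_i$. It therefore defines a quasi-isomorphism $L\to K\ltimes_{x-p}Z$.
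\end{proof}

\begin{definition}
A \df{marking} of a dg Lie $\s$-algebra $A$ is a finite, possibly empty, list of linearly independent, homogeneous, $\s$-invariant central cycles of positive degree. A morphism is \df{marked} if it is strict and equivariant and carries one list to the other.
\end{definition}

If $A$ is marked by cycles $z_i\in A_{k_i-2}$, then \eqref{eq:twist} defines a Lie $\infty$-algebra $(\s\ltimes A)^z$. A marked quasi-isomorphism induces a strict quasi-isomorphism of these twists.

\begin{corollary}\label{cor:levi}
Every finite-type Lie $\infty$-algebra $L$ is equivalent to $(\s\ltimes A)^z$ for a marked dg Lie $\s$-algebra $A$, where $H_\ast(A)$ has finite type and $H_0(A)$ is solvable.
\end{corollary}

\begin{proof}
Take $R$ and $p_i$ as in Prop.\ \ref{prop:levi}. The cocycle $p_i$ is an equivariant $L_\infty$-morphism $R\to\kk[k_i-1]$. Hence $p_i=u^\ast\bar p_i$ for an invariant \emph{linear} cocycle $\bar p_i$ on $\Omega R$. The extension $A:=\Omega R\ltimes_{-\bar p}Z$ is then a dg Lie algebra, marked by the $z_i$, and
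\[
(\s\ltimes R)\ltimes_{x-p}Z\simeq(\s\ltimes\Omega R)\ltimes_{x-\bar p}Z=(\s\ltimes A)^z .\qedhere
\]
\end{proof}

\section{Representative forms on solvable groups}\label{sec:forms}

In this section $\h$ is a finite-dimensional solvable Lie algebra on which $\s$ acts by derivations, and $\tilde\h:=\s\ltimes\h$. A \df{module} is an $\tilde\h$-module which is locally finite over $\s$. It is \df{finite} if it is finite-dimensional. A submodule is \df{cofinite} if the quotient is finite.

We recall the properties of the ideal $\n:=[\tilde\h,\h]$ \cite[\S5.3, \S6.4]{Bou}. It is nilpotent and acts nilpotently on every finite module. The quotient $\tilde\h/\n$ is the direct sum of $\s$ and the central subalgebra $\h/\n$.

\subsection{The Artin--Rees property}

\begin{lemma}\label{lem:AR}
Let $E$ be a finitely generated module and $E''\subseteq E'\subseteq E$ submodules with $E'/E''$ finite. Then there is a cofinite submodule $F\subseteq E$ with $F\cap E'=E''$.
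\end{lemma}

\begin{proof}
Divide by $E''$, and then by a submodule which is maximal among those meeting $E'$ trivially. We may thus assume that $E'$ is finite and meets every nonzero submodule of $E$. We must show that $E$ is finite.

Let $I\subseteq\cU(\tilde\h)$ be the ideal generated by $\n$. The Rees algebra $\bigoplus_jI^jt^j$ is a quotient of the enveloping algebra of
\[
\tilde\h\oplus\n t\oplus[\n,\n]t^2\oplus[\n,[\n,\n]]t^3\oplus\cdots .
\]
This Lie algebra is finite-dimensional, so the Rees algebra is Noetherian. Hence its module $\bigoplus_j(I^jE\cap E')t^j$ is finitely generated, and there is a $c$ with $I^jE\cap E'\subseteq I^{j-c}E'$ for $j\geq c$. The right side vanishes for large $j$. Therefore $I^jE=0$ for large $j$.

The submodule of invariants $E^\n$ is generated by a finite-dimensional $\s$-stable subspace, so it is finitely generated over $\Sym(\h/\n)$. Let $\mathfrak b\subseteq\Sym(\h/\n)$ be the annihilator of $E'\cap E^\n$, an ideal of finite codimension. By the commutative Artin--Rees lemma, the submodule $\mathfrak b^jE^\n$ meets $E'$ trivially for large $j$, and so it vanishes. Thus $E^\n$ is finite.

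Finally, let $E(j)$ be the subspace annihilated by $I^j$. Then $E(j+1)/E(j)$ embeds into $\Hom(\n^{\otimes j},E^\n)$, and $E(j)=E$ for large $j$. Hence $E$ is finite.
\end{proof}

\subsection{The Poincar\'e lemma}
The dual $\cU(\h)^\vee$ is the algebra of functions on the formal group of $\h$. Let $\cO_\h$ be the subspace of functionals which vanish on some $\s$-stable two-sided ideal of finite codimension. It is a subalgebra and contains the matrix coefficients of all finite modules. It is stable under $\s$ and under both left- and right-invariant vector fields, and each element lies in a finite-dimensional subspace stable under all three.

We make $\cO_\h$ a module using the left-invariant vector fields, and set
\[
\cA_\h:=C^\ast(\h;\cO_\h)=\cO_\h\otimes\Lambda\h^\vee .
\]
This is a dg subalgebra of the de Rham algebra of the formal group, and $C^\ast(\h)\subseteq\cA_\h$ consists of the left-invariant forms. Let $\ev\colon\cA_\h\to\kk$ be pullback to the identity.

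\begin{proposition}\label{prop:poincare}
For every finite module $U$, the map $\ev\colon C^\ast(\h;\cO_\h\otimes U)\to U$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
For a finitely generated module $E$, let $E^\circ$ be the space of functionals which vanish on some cofinite submodule. By Lemma \ref{lem:AR}, the functor $E\mapsto E^\circ$ is exact.

Apply it to the Koszul resolution $\cU(\h)\otimes\Lambda^j\h$ of $\kk$, on which $\s$ acts by the adjoint action. A cofinite submodule contains $J\otimes\Lambda^j\h$, where $J\subseteq\cU(\h)$ is the annihilator of the quotient, and $J$ is an $\s$-stable ideal of finite codimension. Conversely, $J\otimes\Lambda^j\h$ is a cofinite submodule for every such $J$. So the resulting complex is $\cA_\h$, which proves the case $U=\kk$.

In general, the matrix of the representation $U$ and its inverse have entries in $\cO_\h$. Multiplication by this matrix identifies $C^\ast(\h;\cO_\h\otimes U)$ with $\cA_\h\otimes U$, compatibly with $\ev$.
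\end{proof}

\subsection{Killing cohomology classes}
A \df{cover} of $\h$ is an equivariant surjection $\h'\to\h$ from another finite-dimensional solvable Lie algebra with $\s$-action. Covers can be composed.

\begin{lemma}\label{lem:kill}
\mbox{}
\begin{enumerate}
\item Let $U$ be a finite module and $q\geq2$. There is a cover $\h'\to\h$ for which $H^q(\h;U)\to H^q(\h';U)$ is zero.
\item Let $\h\to\rr$ be a cover with kernel $\fk$. There is a cover $\h'\to\h$ for which $H^q(\fk)\to H^q(\fk')$ is zero for all $q\geq2$, where $\fk':=\ker(\h'\to\rr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item Let $q=2$ and $T:=H^2(\h;U)$. The tautological class in $H^2(\h;U\otimes T^\vee)$ is $\s$-invariant, so it is represented by an invariant cocycle. The abelian extension $\h'$ defined by this cocycle is a cover, and the class vanishes on it.

Let $q>2$. Matrix coefficients embed $U$ into a direct sum of copies of $\cO_\h$, namely into the module $\cO_\h\otimes U$ with $\h$ acting on the first factor only. This module is a union of finite ones, and it has no $\h$-cohomology in positive degrees by Prop.\ \ref{prop:poincare}. Hence there is a finite module $U'\supseteq U$ for which $H^q(\h;U)\to H^q(\h;U')$ is zero. The connecting map $H^{q-1}(\h;U'/U)\to H^q(\h;U)$ is then surjective. It commutes with pullback to covers, so we conclude by induction on $q$.

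\item The Hochschild--Serre spectral sequence for $H^\ast(\h;\cO_\rr)$ has $E_2^{p,q}=H^p(\rr;\cO_\rr\otimes H^q(\fk))$. By Prop.\ \ref{prop:poincare} it is concentrated in the column $p=0$. Thus restriction to $\fk$ followed by $\ev$ is an isomorphism $H^q(\h;\cO_\rr)\to H^q(\fk)$. So there is a finite submodule $U\subseteq\cO_\rr$ for which $H^q(\h;U)\to H^q(\fk)$ is surjective. This map also commutes with pullback to covers. Apply (1) for each of the finitely many $q\geq2$ with $H^q(\fk)\neq0$.\qedhere
\end{enumerate}
\end{proof}

\section{Rectification in finite type}\label{sec:rect}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:rect}
Let $A$ be a marked dg Lie $\s$-algebra such that $H_\ast(A)$ has finite type and $H_0(A)$ is solvable. Then $A$ is connected by a zig-zag of marked quasi-isomorphisms to a finite-type marked dg Lie $\s$-algebra $B$. Moreover, $B_0$ is solvable, and every element of $dB_1$ acts nilpotently on each homogeneous component of $\s\ltimes B$.
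\end{theorem}

\subsection{Covering $H_0$ by a finite-dimensional Lie algebra}

\begin{proposition}\label{prop:cover}
Let $R$ be a minimal finite-type $\s$-algebra with $\rr:=R_0$ solvable. There are a cover $\h\to\rr$ and an equivariant $L_\infty$-morphism $\h\to R$ whose linear part is this cover. We may arrange that $\fk:=\ker(\h\to\rr)$ lies in $[\s\ltimes\h,\h]$.
\end{proposition}

\begin{proof}
Let $m:=\dim\rr$; we may assume $m\geq1$. Let $\h\to\rr$ be any cover, and $\theta\in\h^\vee\otimes\rr$ the corresponding element. We seek an invariant element
\[
\alpha=\theta+\alpha_1+\alpha_2+\cdots,\qquad\alpha_k\in C^{k+1}(\h)\otimes R_k,
\]
whose curvature
\[
\Phi(\alpha)=d\alpha+\sum_{i\geq2}\tfrac1{i!}\,\ell_i(\alpha,\ldots,\alpha)
\]
vanishes. All sums are finite, because $C^\ast(\h)$ is finite-dimensional. The component $\Phi_k$ of the curvature lies in $C^{k+2}(\h)\otimes R_k$, and $\Phi_0=0$. We use the Bianchi identity \cite[\S4]{Get}
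\begin{equation}\label{eq:bianchi}
d\Phi+\sum_{i\geq1}\tfrac1{i!}\,\ell_{i+1}(\alpha,\ldots,\alpha,\Phi)=0 .
\end{equation}

Let $\fa\subseteq C^\ast(\h)$ be the ideal generated by $\rr^\vee$. It is a dg ideal, and
\[
\fa^{m+1}=0,\qquad\fa^j/\fa^{j+1}\cong\Lambda^j\rr^\vee\otimes C^\ast(\fk).
\]
The differential on the right is that of $C^\ast(\fk)$, since $d\rr^\vee\subseteq\fa^2$. We start with $\h=\rr$ and $\alpha=\theta$, and we keep $\alpha$ in $\fa\otimes R$ throughout. Then $\Phi$ lies in $\fa\otimes R$ as well. We may at any time replace $\h$ by a cover and pull $\alpha$ back, which does not change $m$. Every primitive chosen below can be made invariant by complete reducibility.

\emph{Step 1: we arrange that $\Phi_k=0$ for all $k<m$.} Suppose that $\Phi_0=\cdots=\Phi_{k-1}=0$, where $k\geq1$. By \eqref{eq:bianchi}, $\Phi_k$ is a cocycle for the differential $d_\theta=d+\ell_2(\theta,-)$ of $C^\ast(\h;R_k)$. By Lemma \ref{lem:kill}(1), after passing to a cover we have $\Phi_k=d_\theta\beta$ with $\beta\in C^{k+1}(\h;R_k)$.

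Since $\Phi_k\in\fa\otimes R_k$ and $\fk$ acts trivially on $R_k$, the restriction of $\beta$ to $\fk$ is a cocycle in $C^{k+1}(\fk)\otimes R_k$. As $k+1\geq2$, Lemma \ref{lem:kill}(2) makes it exact after passing to a further cover. Extend a primitive to a cochain $\gamma$ on $\h$, and replace $\beta$ by $\beta-d_\theta\gamma$. Now $\beta\in\fa\otimes R_k$. Replacing $\alpha$ by $\alpha-\beta$ kills $\Phi_k$ and does not change the lower components.

\emph{Step 2: we kill all the remaining components in $m$ moves.} Suppose that
\[
\Phi\in\fa^j\otimes R_{\geq m}
\]
for some $1\leq j\leq m$. By Step 1 this holds for $j=1$. Since $\alpha\in\fa\otimes R$, the identity \eqref{eq:bianchi} shows that the image of $\Phi$ in $\Lambda^j\rr^\vee\otimes C^\ast(\fk)\otimes R$ is closed for the differential of $C^\ast(\fk)$. Its component in $R_k$ has degree
\[
k+2-j\ \geq\ m+2-j\ \geq\ 2
\]
in $C^\ast(\fk)$. By Lemma \ref{lem:kill}(2), a single cover makes all of these components exact. So there is an invariant $\beta\in\fa^j\otimes R_{\geq m}$ with $d\beta\equiv\Phi$ modulo $\fa^{j+1}\otimes R_{\geq m}$. Every bracket $\ell_i$, $i\geq2$, having one argument $\beta$ and the others in $\fa\otimes R$ lies in $\fa^{j+1}\otimes R_{\geq m}$. Therefore $\Phi(\alpha-\beta)\in\fa^{j+1}\otimes R_{\geq m}$. Since $\fa^{m+1}=0$, after $m$ moves we have $\Phi=0$.

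For the last assertion, restrict $\alpha$ to an $\s$-stable subalgebra of least dimension which surjects onto $\rr$, and call it $\h$ again. If $\fk$ were not contained in $[\s\ltimes\h,\h]$, some functional on $\h/[\s\ltimes\h,\h]$ would be nonzero on $\fk$. Its kernel would be a smaller such subalgebra.
\end{proof}

\subsection{A model on which $\h$ acts locally finitely}

\begin{proposition}\label{prop:lf}
Let $A$ be as in Theorem \ref{thm:rect}. Let $\h$ be as in Sec.\ \ref{sec:forms}, and let $\alpha\colon\h\to A$ be an equivariant $L_\infty$-morphism. Then $A$ is connected by marked quasi-isomorphisms to a marked dg Lie $\s$-algebra $A'$ with the following properties.
\begin{enumerate}
\item $A'_0$ contains $\h$ as an $\s$-stable subalgebra, and the map $\h\to H_0(A')\cong H_0(A)$ is the one induced by $\alpha$.
\item $A'$ is a union of finite-dimensional $\s\ltimes\h$-modules.
\end{enumerate}
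\end{proposition}

\begin{proof}
We give differential forms negative homological degree, and allow $\mathbb{Z}$-graded dg Lie algebras in this proof. For $y\in\h$, let $\xi_y$ be the right-invariant vector field on the formal group with value $-y$ at the identity. Then $y\mapsto\xi_y$ is an equivariant Lie homomorphism.

The Lie derivative $\mathcal L_y$ along $\xi_y$ preserves $\cO_\h$ and annihilates $C^\ast(\h)$. The contraction $\iota_y$ with $\xi_y$ sends a left-invariant 1-form to a matrix coefficient of the adjoint representation, which lies in $\cO_\h$. Hence both operators preserve $\cA_\h$. By the Cartan relations, they define an action on $\cA_\h$ of the acyclic dg Lie algebra $\Cone(\h)$, spanned by symbols $\mathcal L_y$ in degree $0$ and $\iota_y$ in degree $1$, with $d\iota_y=\mathcal L_y$.

View $\alpha$ as an invariant Maurer--Cartan element of $C^\ast(\h)\otimes A\subseteq\cA_\h\otimes A$, and write $\alpha_0\colon\h\to A_0$ for its 1-form component. Define
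\[
\mathscr G:=\Cone(\h)\ltimes(\cA_\h\otimes A),\qquad D:=d+[\alpha,-],
\]
where $\Cone(\h)$ acts on the factor $\cA_\h$ only. Let $\mathscr I\subseteq\mathscr G$ be the dg ideal $\cA_\h\otimes A$. Since $\mathscr G/\mathscr I=\Cone(\h)$ is acyclic, the inclusion $\mathscr I\to\mathscr G$ is a quasi-isomorphism.

The map $\ev\colon\mathscr I\to A$ is a morphism of dg Lie algebras, because $\ev(\alpha)=0$. Filter $\mathscr I$ by form degree. This filtration is finite, and the first page of its spectral sequence is the complex $C^\ast(\h;\cO_\h\otimes H_\ast(A))$, where $\h$ acts on $H_\ast(A)$ through $\alpha_0$. Each $H_k(A)$ is a finite module. So $\ev$ is a quasi-isomorphism by Prop.\ \ref{prop:poincare}.

If $z$ belongs to the marking of $A$, then $1\otimes z$ is an invariant central cycle of $\mathscr G$. We thus have marked quasi-isomorphisms
\[
A\xleftarrow{\ \ev\ }\tau_{\geq0}\mathscr I\longrightarrow A':=\tau_{\geq0}\mathscr G .
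\]
As $\alpha$ is left-invariant,
\[
D\mathcal L_y=-\mathcal L_y\alpha=0,\qquad D\iota_y=\mathcal L_y+\iota_y\alpha .
\]
So the $\mathcal L_y$ span a copy of $\h$ in $A'_0$. The cycle $\mathcal L_y$ is homologous to $-\iota_y\alpha\in\mathscr I$, and $\ev(-\iota_y\alpha)=\alpha_0(y)$. This proves (1).

The element $\mathcal L_y$ acts on $\Cone(\h)$ by the adjoint action, and on $\cO_\h\otimes\Lambda\h^\vee\otimes A$ through the factor $\cO_\h$ alone. Since $\s$ acts locally finitely on $A$, statement (2) follows.
\end{proof}

\subsection{Attaching finite-dimensional cells}

\begin{lemma}\label{lem:cells}
Let $X$ be a dg Lie $\s$-algebra with homology of finite type. Let $\h\subseteq X_0$ be a finite-dimensional $\s$-stable subalgebra which surjects onto $H_0(X)$, and suppose that $X$ is a union of finite-dimensional $\s\ltimes\h$-modules. Then there is an equivariant strict quasi-isomorphism $f\colon Q\to X$, where $Q$ has finite type and $Q_0=\h$.
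\end{lemma}

\begin{proof}
We construct morphisms $f^{(j)}\colon Q^{(j)}\to X$ whose mapping cones have no homology in degrees $\leq j$. As a graded Lie algebra,
\[
Q^{(j)}=\h\ltimes\mathbb{L}(W_1\oplus\cdots\oplus W_j),
\]
where $\mathbb L$ is the free graded Lie algebra and $W_i$ is a finite-dimensional $\s\ltimes\h$-module placed in degree $i$. The $W_i$ lie in positive degrees, so $Q^{(j)}$ has finite type. Let $f^{(0)}$ be the inclusion of $\h$.

Given $f^{(j-1)}$, the $j$-cycles of its cone form the module
\[
\{(q,\xi)\in Q^{(j-1)}_{j-1}\oplus X_j\ :\ dq=0,\ f^{(j-1)}(q)=d\xi\},
\]
which is a union of finite-dimensional submodules. The $j$th homology of the cone is finite-dimensional. So some finite-dimensional submodule $W_j$ of cycles surjects onto it. For $w=(q,\xi)\in W_j$, set $dw:=q$ and $f^{(j)}(w):=\xi$. Both maps are $\s\ltimes\h$-equivariant. They therefore extend to a differential on $Q^{(j)}$ which vanishes on $\h$, and to a morphism $Q^{(j)}\to X$.

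The cone is unchanged in degrees $\leq j$, and the elements of $W_j$ have become boundaries. This completes the induction. The $Q^{(j)}$ stabilize in each degree, and we let $Q$ be their union.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:rect}}]
Choose an equivariant minimal model $R\to A$, and compose it with the morphism $\h\to R$ of Prop.\ \ref{prop:cover}. Prop.\ \ref{prop:lf} replaces $A$ by $A'$, and $\h$ surjects onto $H_0(A')$ with kernel $\fk\subseteq[\s\ltimes\h,\h]$.

Let $Y\subseteq A'$ be the span of the marking. It is a finite-dimensional central dg ideal in positive degrees. Apply Lemma \ref{lem:cells} to $X:=A'/Y$, and set
\[
B:=Q\times_XA' .
\]
This is a central extension of $Q$ by $Y$. So it has finite type, and $B\to A'$ is a marked quasi-isomorphism. Finally, $B_0=\h$ and $dB_1=\fk$, and $[\s\ltimes\h,\h]$ acts nilpotently on every finite-dimensional $\s\ltimes\h$-module.
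\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:1}}]
By Cor.\ \ref{cor:levi} and Theorem \ref{thm:rect}, $L\simeq M^z$ with $M=\s\ltimes B$. If $L$ is a Lie $n$-algebra, then $M_{\geq n}\oplus dM_n$ is an acyclic dg ideal contained in $B$. Replace $M$ by the quotient, and the $z_i$ by their images.
\end{proof}

\section{Simplicial Lie groups}\label{sec:simp}

A dg Lie algebra $M$ determines a simplicial Lie algebra, namely the cycles of degree zero in $M\otimes\Omega_\bl$, where $\Omega_p$ denotes the polynomial forms on $\Delta^p$. This is infinite-dimensional in general. We cut it down by bounding the polynomial degree.

\begin{proposition}\label{prop:simp}
Let $M$ be a finite-type dg Lie algebra such that every element of $dM_1$ acts nilpotently on each $M_j$. Then $M\simeq N_\ast\g_\bl$ for a level-wise finite-dimensional simplicial Lie algebra $\g_\bl$.
\end{proposition}

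\begin{proof}
For $w\geq1$, consider the dg ideal $M\langle w\rangle:=M_{\geq w}\oplus dM_w$. Let $F^w$ be spanned by the iterated brackets of homogeneous elements $y_a\in M\langle w_a\rangle$, $a=1,\ldots,r$, with $r\geq1$ and $\sum w_a\geq w$. Put $F^0:=M$. These are decreasing dg ideals with
\[
[F^v,F^w]\subseteq F^{v+w},\qquad M_j\subseteq F^j .
\]

We claim that $F^w\cap M_j=0$ for large $w$. Consider a bracket as above of degree $j$, which we may take to be right-normed. Since $w_a\leq\deg y_a+1$, we have $r\geq w-j$. At most $j$ of the $y_a$ have positive degree, and the others lie in $dM_1$. So for large $w$ the bracket contains a long run of consecutive elements of $dM_1$ acting on $M_{\leq j}$. It vanishes by Engel's theorem.

Let $\Pol_a(\Delta^p)$ be the space of polynomials of degree $\leq a$ on $\Delta^p$, and $\Lambda^i_p$ the space of constant $i$-forms. Put
\[
\Omega_p^{\leq w}:=\bigoplus_{i\leq w}\Pol_{w-i}(\Delta^p)\otimes\Lambda^i_p .
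\]
These are simplicial subcomplexes of $\Omega_\bl$ with $\Omega_p^{\leq v}\cdot\Omega_p^{\leq w}\subseteq\Omega_p^{\leq v+w}$. Contraction with an Euler vector field shows that $\kk\to\Omega_p^{\leq w}$ is a quasi-isomorphism. Define a simplicial $\mathbb Z$-graded dg Lie algebra by
\[
\mathscr M_p:=\sum_{w\geq0}F^w\otimes\Omega_p^{\leq w}\ \subseteq\ M\otimes\Omega_p .
\]
If $G^w$ is a graded complement of $F^{w+1}$ in $F^w$, then $\mathscr M_p=\bigoplus_wG^w\otimes\Omega_p^{\leq w}$. By the claim, $\mathscr M_p$ is finite-dimensional in each degree. Filtering by $w$ shows that $M\to\mathscr M_p$ is a quasi-isomorphism.

Let $T_p:=\tau_{\geq0}\mathscr M_p$, and let $\g_p$ be its part of degree zero. The shuffle map makes the total normalized complex $\Tot N_\ast T_\bl$ a dg Lie algebra, and we have morphisms
\[
M\longrightarrow\Tot N_\ast T_\bl\longleftarrow N_\ast\g_\bl .
\]
The first is a quasi-isomorphism, since each $M\to T_p$ is one. For the second, it suffices to show that the part of $\mathscr M_\bl$ of any degree $q\geq1$ is an acyclic simplicial vector space. This part is the sum of the spaces
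\[
G^w_{q+i}\otimes\Pol_{w-i}(\Delta^\bl)\otimes\Lambda^i_\bl .
\]
Since $M_j\subseteq F^j$, only terms with $w\geq q+i>i$ occur. For $a\geq1$, barycentric coordinates give $\Pol_a(\Delta^\bl)=\Sym^a\Pol_1(\Delta^\bl)$. The simplicial vector space $\Pol_1(\Delta^\bl)$ is contractible, its normalization being $\kk\xrightarrow{\cong}\kk$ in degrees $1$ and $0$. Hence every term is contractible.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:2}}]
(1)$\Rightarrow$(3). Let $L\simeq\s\ltimes R$. Apply Theorem \ref{thm:rect} to $\Omega R$ with the empty marking. Then $L\simeq\s\ltimes B$, and Prop.\ \ref{prop:simp} applies to $\s\ltimes B$.

(3)$\Rightarrow$(2) is clear.

(2)$\Rightarrow$(1). Let $M$ be a finite-type dg Lie algebra with semisimple quotient $\s$. A Levi factor of $M_0$ surjects onto $\s$, so one of its ideals maps isomorphically onto $\s$. Hence $M=\s\ltimes R$ with $R:=\ker(M\to\s)$, and $H_0(R)$ is the radical of $H_0(M)$.

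(3)$\Leftrightarrow$(4). Taking simply connected Lie groups level-wise integrates $\g_\bl$ to a simplicial Lie group $G_\bl$. For every simplicial Lie group $G_\bl$ with Lie algebra $\g_\bl$, we have $\Diff(\Wb_\bl G)\cong N_\ast\g_\bl$ by \cite[Thm.\ 1(2)]{Rog}.
\end{proof}

\begin{remark}
Statement (4) is infinitesimal. It says that a Lie $\infty$-group $\mathcal G_\bl$ with $\Diff(\mathcal G_\bl)\simeq L$ has the same Lie $\infty$-algebra as some $\Wb_\bl G$. We do not claim that the two are weakly equivalent.
\end{remark}

\section{Ado's theorem}\label{sec:ado}

Throughout this section $L=M^z$, with $M=\s\ltimes R$ as in Theorem \ref{thm:1}. Let
\[
\str(\s):=\s\ltimes_xZ
\]
be the central extension of $\s$ by all of its primitive cocycles. Its cochain algebra is $C^\ast(\s)\otimes\Sym(\zeta_1,\ldots,\zeta_\rho)$, with $d\zeta_i=x_i$. The inclusion $\s\subseteq M_0$ and the cycles $z_i$ define a strict morphism
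\begin{equation}\label{eq:str}
\str(\s)\longrightarrow L .
\end{equation}

\subsection{The obstruction}

\begin{lemma}\label{lem:obs}
The kernel of every representation of $\str(\s)$ contains $Z$.
\end{lemma}

\begin{proof}
Let $U$ be a finite-dimensional $\s$-module. By \eqref{eq:HS} and the filtration by degree in the $\zeta_i$, the complex $C^\ast(\str(\s);U)$ is quasi-isomorphic to the Koszul complex $\Lambda(x)\otimes\Sym(\zeta)\otimes U^\s$. Therefore
\begin{equation}\label{eq:van}
H^q(\str(\s);U)=0\qquad\text{for }q>0 .
\end{equation}

Let $E$ be a representation. By homotopy transfer we may assume that its differential is zero. The representation is then a Maurer--Cartan element
\[
\Theta=\Theta_0+\Theta_1+\cdots,\qquad\Theta_j\in C^{j+1}(\str(\s))\otimes\End_j(E),
\]
where $\Theta_0$ is an action of $\s$ on $E$. The operator by which $z_i$ acts is the coefficient of $\zeta_i$ in $\Theta$.

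Let $j\geq1$ be least with $\Theta_j\neq0$. Then $\Theta_j$ is a cocycle with values in the $\s$-module $\End_j(E)$. By \eqref{eq:van} it is the coboundary of some $\eta\in C^j(\str(\s))\otimes\End_j(E)$. The gauge transformation by $1+\eta$ removes $\Theta_j$ and preserves the lower components. The differential of $C^\ast(\str(\s))$ takes decomposable values, so this changes $\Theta$ only by decomposable terms. In particular the coefficient of $\zeta_i$ is unchanged. After finitely many steps $\Theta=\Theta_0$, and so that coefficient is zero.
\end{proof}

\subsection{Construction of representations}
For a dg Lie algebra, injectivity on chains does not imply injectivity on homology. The next proposition gives the latter.

\begin{proposition}\label{prop:ado}
Let $X=\s\ltimes B$ be a finite-type dg Lie algebra with $B_0$ solvable, and let $k\geq0$. There is a finite-dimensional dg $X$-module $E$ for which $H_k(X)\to\End(H_\ast E)$ is injective.
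\end{proposition}

\begin{proof}
For $k=0$, take a faithful $H_0(X)$-module, which exists by the classical theorem of Ado. Let $k\geq1$, and put $V:=H_k(X)=H_k(B)$ and $\rr:=H_0(B)$.

Make $P:=\cU(B)$ a dg $X$-module, with $B$ acting by left multiplication and $\s$ by derivations. By the PBW theorem each $P_j$ is a finitely generated module over $X_0=\s\ltimes B_0$, in the sense of Sec.\ \ref{sec:forms}. Moreover $H_\ast(P)=\cU(H_\ast B)$ \cite[App.\ B, Prop.\ 2.1]{Q}. Hence $P_k/dP_{k+1}$ contains the submodules
\[
V\cdot\cU(\rr)^+\ \subseteq\ V\cdot\cU(\rr)\cong V\otimes\cU(\rr),
\]
where $\cU(\rr)^+$ is the augmentation ideal, and their quotient is $V$. By Lemma \ref{lem:AR} there is a cofinite submodule $J_k\subseteq P_k$, containing $dP_{k+1}$, such that $V\cdot1$ injects into $P_k/J_k$.

Put $J_j:=P_j$ for $j>k$. For $j<k$ define, by descending induction,
\[
J_j:=\{e\in P_j\ :\ X_i\cdot e\subseteq J_{i+j}\text{ for all }i\geq1\}.
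\]
Each $J_j$ is a cofinite $X_0$-submodule, and $J=\bigoplus J_j$ is stable under $X$. We check that $dJ_{j+1}\subseteq J_j$. This is clear for $j\geq k$. For $j<k$, let $e\in J_{j+1}$ and $y\in X_i$ with $i\geq1$. Then
\[
y\cdot de=\pm\bigl(d(y\cdot e)-(dy)\cdot e\bigr)
\]
lies in $J_{i+j}$, by descending induction on $j$.

So $E:=P/J$ is a finite-dimensional dg module. It vanishes above degree $k$, so $H_k(E)\subseteq P_k/J_k$. Hence $a\mapsto a\cdot[1]$ is an injection $V\to H_k(E)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:3}}]
\mbox{}
\begin{enumerate}
\item Restrict a representation along \eqref{eq:str} and apply Lemma \ref{lem:obs}.

\item Let $Y\subseteq M$ be the span of the $z_i$, and $X:=M/Y$. The higher brackets of $L$ take values in $Y$. So the projection is a strict morphism from $L$ to the dg Lie algebra $X$, and its kernel on homology is $\Per(L)$. Pull back the direct sum of the $X$-modules given by Prop.\ \ref{prop:ado} for $k=0,\ldots,n-1$.

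\item For a real finite-type Lie $\infty$-algebra $K$, let $G_K$ be the simply connected Lie group of $H_0(K)$. The period homomorphism $\partial\colon\pi_{j+2}(G_K)\to H_j(K)$ is the connecting map in the long exact sequence for the simplicial homotopy groups of the integration $\int\!K$ \cite[Thm.\ 6.4]{Hen}, and it is natural in $K$. We apply this to the complexification of \eqref{eq:str}, regarded as a morphism of real algebras.

Let $S$ be the simply connected Lie group of $\s\otimes\C$. Simply connected solvable Lie groups are contractible, so $S\to G$ is a homotopy equivalence. By naturality it suffices to compute the periods of $\str(\s)\otimes\C$.

Represent a class in $\pi_k(S)$ by a smooth map $\gamma\colon\Delta^k\to S$ which is constant near the boundary. The pullback of the Maurer--Cartan form along $\gamma$ is a $k$-simplex of $\int(\s\otimes\C)$. A lift of it to $\int(\str(\s)\otimes\C)$ consists of forms $\beta_i$ with $d\beta_i=\gamma^\ast x_i$. If these vanish on all faces but one, then $\partial[\gamma]$ is obtained by integrating them over the remaining face. By Stokes' theorem,
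\[
\partial[\gamma]=\pm\sum_{i\,:\,k_i=k}\Bigl(\int_{\Delta^k}\gamma^\ast x_i\Bigr)z_i .
\]
The group $S$ retracts onto its compact real form, whose complex cohomology is $\Lambda(x_1,\ldots,x_\rho)$. By the Cartan--Serre theorem, integration identifies $\pi_k(S)\otimes\C$ with the dual of the complex span of the $x_i$ of degree $k$. So the periods span $Z\otimes\C$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Examples}

\begin{example}
A minimal Lie 2-algebra is a triple $(\g,V,\kappa)$ with $\kappa\in C^3(\g;V)$ a cocycle \cite{BC}. By \eqref{eq:HS},
\[
H^3(\g;V)=\bigl(H^3(\s)\otimes V^\g\bigr)\oplus H^3(\rr;V)^\s .
\]
Write the first component of $[\kappa]$ as $\sum x_i\otimes v_i$. Then $\Per(L)$ is the span of the $v_i$. So for $n=2$ the conditions of Theorems \ref{thm:2} and \ref{thm:3} coincide, and they reduce to Hochschild's condition that $\kappa$ be exact on $\s$.

Taking $\g=\mathfrak{sl}_2(\R)$, $V=\R$ and $\kappa=x_1$ shows why Theorem \ref{thm:3}(3) requires complexification. Here $\Per(L)\neq0$, although the simply connected Lie group of $\g$ is contractible.
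\end{example}

\begin{example}\label{ex:sl3}
Let $\s=\mathfrak{sl}_3$, so that $k_1=3$ and $k_2=5$, and consider the Lie 7-algebra
\[
L:=\s\ltimes_{x_1x_2}\kk[6].
\]
Since $H_1(L)=H_3(L)=0$, we have $\Per(L)=0$, and $L$ has a faithful representation.

On the other hand, a Levi decomposition would give a morphism $\s\to L$ which is an isomorphism on $H_0$. Then $H^\ast(\s)\to H^\ast(L)$ would be injective, whereas $x_1x_2$ is exact on $L$. So $L$ has no finite-type strict model, and it is not the differentiation of a simplicial Lie group. In any presentation $L\simeq M^z$ as in Theorem \ref{thm:1}, the cycles $z_1$ and $z_2$ are boundaries, but they are not both zero.
\end{example}

\end{document}
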